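\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\vot}{\operatorname{vot}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\title{Realization of tournaments by the fewest voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of realizing a given tournament on $n$ candidates as the majority relation of as few rankings as possible.
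Stearns (1959) and Erd\H{o}s and Moser (1964) showed that the number of rankings needed in the worst case has order $n/\log n$.
We determine this number asymptotically: it is $(1+o(1))\,n/(2\log_2 n)$ for tournaments, and $(1+o(1))\,n/(2\log_3 n)$ when ties may also be prescribed.
In both cases the counting lower bound is sharp, although constructions of the Erd\H{o}s--Moser type necessarily miss it by a factor of at least two.
Our construction first obtains the correct outcome for almost all pairs of candidates, at the price of large errors on the others.
It then removes these errors using voters who sort candidates by their wins against random panels.
This second step also shows that any feasible matrix of margins bounded by $M$ can be produced exactly by $O(M\sqrt{n\log n}+n\log^2 n)$ voters, which is optimal up to logarithmic factors.
\end{abstract}

\tableofcontents

\section{Introduction}

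We study how large an electorate must be in order to produce a prescribed outcome in every head-to-head contest among $n$ candidates.
Each \emph{voter} is a ranking $\pi$ of the candidates, which we identify with the skew-symmetric matrix having, for $i\neq j$,
\[
\pi(i,j)=\begin{cases}+1&\text{if $\pi$ lists $i$ before $j$},\\ -1&\text{if $\pi$ lists $j$ before $i$}.\end{cases}
\]
A \emph{profile} is a list $\sP=(\pi_1,\dots,\pi_k)$ of voters, and its \emph{margin matrix} is
\[
\mar(\sP)_{i,j}=\sum_{v=1}^k\pi_v(i,j).
\]
A majority prefers $i$ to $j$ when this entry is positive, and the two are tied when it is zero.

One voter can produce only a transitive outcome, while three can produce Condorcet's cycle.
McGarvey \cite{McG53} showed that enough voters can produce any outcome at all.
This leads to three questions:
\begin{enumerate}
\item How many voters are needed to produce an arbitrary \emph{tournament}, in which every contest has a prescribed winner?
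\item How many are needed to produce an arbitrary \emph{oriented graph}, in which every contest has a prescribed winner or is prescribed to be a tie?
\item How many are needed if the margins themselves are prescribed?
\end{enumerate}
For the first two questions, the answer has been known to be $\Theta(n/\log n)$ since the work of Stearns \cite{Ste59} and of Erd\H{o}s and Moser \cite{EM64}.
Their results leave open the constant, and even whether the answer divided by $n/\log n$ converges.
To our knowledge, neither point has been settled since.

\subsection{Main Contributions}

We answer the first two questions asymptotically, and the third up to logarithmic factors.
\begin{enumerate}
\item Every tournament is produced by $(1+o(1))\,n/(2\log_2 n)$ voters, and almost every tournament needs this many. Every contest can be made to have a margin of exactly one vote.
\item Every oriented graph is produced by $(1+o(1))\,n/(2\log_3 n)$ voters, and almost every oriented graph needs this many. Thus Stearns's lower bound, with its constant $\frac12\log 3=0.549\ldots$, is sharp.
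\item Every feasible margin matrix with entries bounded by $M$ is produced exactly by $O(M\sqrt{n\log n}+n\log^2 n)$ voters.
\end{enumerate}

The third result drives the first two.
The scores in its proof resemble those of Kunisky, Spielman, and Yu \cite{KSY24}, who showed that sorting by the number of wins recovers a ranking hidden in a random tournament once the bias of the edges is much larger than $n^{-1/2}$.
Our task runs in the opposite direction.
Starting from the desired margins, we sort the candidates by their wins against a random panel.
Each resulting voter moves the margins toward their targets by about $n^{-1/2}$ on average, whereas a voter in the classical constructions moves them by about $n^{-1}$.
This makes it affordable to repair errors of size $\sqrt n$ inside groups of $n^{1-o(1)}$ candidates, and our main construction makes errors of exactly that kind.

\subsection{Related Works}

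McGarvey \cite{McG53} used two voters for each arc.
Stearns \cite{Ste59} reduced the total to at most $n+2$ and proved the counting lower bound, and Fiol \cite{Fio92} later improved the linear bound by a logarithmic term.
Erd\H{o}s and Moser \cite{EM64} obtained $O(n/\log n)$.
For the related question of what a fixed small number of voters can produce, see \cite{BBG19} and the recent work \cite{CH26}.

The Erd\H{o}s--Moser construction decomposes the target into vertex-disjoint unions of directed complete bipartite graphs, and spends two nearly opposite voters on each union.
It is thus a relative of the biclique decompositions of \cite{Lup56,CES83}, for which sharp per-vertex bounds were recently given in \cite{KPSS25}.
No improvement of such decompositions can give our result.
A union of the above kind is described by giving each candidate a component and a side, so there are at most $(2n)^n$ of them.
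A profile assembled from such pairs of voters therefore needs $(1-o(1))\,n/\log_2 n$ voters for almost every tournament, which is twice the true answer.
We do borrow two devices from this literature: cutting the candidates into blocks of logarithmic size \cite{Lup56}, and sharing out the pairs of groups in a balanced cyclic way, as in \cite{KPSS25}.

Debord \cite{Deb87} showed that a skew-symmetric integer matrix is a margin matrix exactly when its off-diagonal entries all have the same parity.
Alon \cite{Alo02} showed that every tournament can be produced with each contest won by a $\frac12+\Omega(n^{-1/2})$ fraction of the voters, and that this is best possible.
The same scale appears in the bounds of Spencer \cite{Spe71} and Fernandez de la Vega \cite{FdlV83} on how well a single ranking can agree with a tournament.
Alon's theorem bounds the margins from below but does not prescribe their values, which we must do in order to produce ties.

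Among our tools, the analysis of sums of comparisons through read-$k$ families \cite{GLSS15} follows \cite{KSY24}.
Lemma~\ref{lem:cover} is a version of the multivariate covering lemma of information theory \cite[Chapter 8]{EK11}.
The use of Hadamard matrices with random signs to spread out a vector is familiar from \cite{AC09}.

\section{Main Results}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, and $\log$ without a subscript is the natural logarithm.
An oriented graph $G$ is identified with a skew-symmetric matrix with entries in $\{0,\pm1\}$.
It is a tournament if it has no zero off the diagonal.
We write $\one_A$ for the indicator vector of a set $A$, and $f\wedge h=fh^{\top}-hf^{\top}$ for vectors $f,h$.
A \emph{coin} is a random variable with values in $\{\pm1\}$, which may be biased or even constant.
Entropy and relative entropy are denoted $H$ and $\KL$.

\subsection{Majority Realization}

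\begin{definition}[Realization]
A profile $\sP$ \emph{realizes} an oriented graph $G$ if $\sgn(\mar(\sP)_{i,j})=G_{i,j}$ for all $i,j$.
We write $\vot(G)$ for the least number of voters in such a profile.
\end{definition}

\begin{theorem}[Realization thresholds]\label{thm:main}
The following hold for $n\geq2$ candidates:
\begin{enumerate}
\item All but an $n^{-n}$ fraction of tournaments $T$ have $\vot(T)\geq\big\lfloor\frac{n-1}{2\log_2n}\big\rfloor$.
\item Every tournament $T$ is the margin matrix of a profile with at most $\big(1+O(\log^{-1/3}n)\big)\frac{n}{2\log_2n}$ voters.
\item All but an $n^{-n}$ fraction of oriented graphs $G$ have $\vot(G)\geq\big\lfloor\frac{n-1}{2\log_3n}\big\rfloor$.
\item Every oriented graph $G$ is realized by an even number of voters that is at most $\big(1+O(\log^{-1/3}n)\big)\frac{n}{2\log_3n}$.
\end{enumerate}
\end{theorem}

\noindent
Parts 1 and 3 are Stearns's counting argument, included for completeness.
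Parts 2 and 4 are new.

\begin{remark}
Adding a ranking together with its reverse does not change the margins.
Hence one even number of voters of the size given in Part 4 serves for all oriented graphs on $n$ candidates.
\end{remark}

\subsection{Margins in Prescribed Sets}

Both upper bounds come from the following statement.
It says that if a sum of independent coins meets each requirement with probability at least $1/q$, then each requirement costs only $\log_2q$ of the roughly $n\log_2n$ bits that a voter carries.

\begin{theorem}[Prescribed sets]\label{thm:sets}
Fix $q>1$ and independent coins $\xi_1,\dots,\xi_t$, and let $Z=\xi_1+\dots+\xi_t$.
Suppose that for all distinct $i,j\in[n]$ we are given $A_{i,j}\subseteq\ZZ$ with $A_{j,i}=-A_{i,j}$ and $\PP[Z\in A_{i,j}]\geq1/q$.
Then there is a profile $\sP$ with $\mar(\sP)_{i,j}\in A_{i,j}$ for all $i\neq j$, whose number of voters has the parity of $t$ and is at most
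\[
\big(1+O(\log^{-1/3}n)\big)\frac{n}{2\log_qn}.
\]
The implicit constant depends only on $q$ and the coins.
\end{theorem}

The proof treats some candidates as a \emph{dictionary}, cut into blocks of logarithmic size.
Every voter shuffles each block at random.
A candidate $x$ then searches, for each block, for voters whose shuffles give $x$ the desired results against that block, and inserts itself into the block in those voters.
A choice among $n^{1-o(1)}$ voters carries $(1-o(1))\log_2n$ bits.
Since $x$ visits every block equally often, its comparisons with the blocks it is not visiting cancel, and no two voters need to be nearly opposite.
We lose control of the margins between candidates that use the same dictionary.
These are arranged to lie within small groups, and are repaired afterward.

\begin{corollary}[Larger majorities]\label{cor:robust}
For each fixed $M$, every tournament is realized by $(1+o(1))\frac{n}{2\log_2n}$ voters with every contest won by at least $M$ votes.
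\end{corollary}

\subsection{Exact Margins}

Call a matrix \emph{feasible} if it is skew-symmetric and its off-diagonal entries are integers of the same parity.

\begin{theorem}[Exact margins]\label{thm:exact}
The following hold for integers $n\geq2$ and $M\geq1$:
\begin{enumerate}
\item Some feasible $n\times n$ matrix with entries in $[-M,M]$ is not the margin matrix of any profile with fewer than $cM\sqrt n$ voters, where $c>0$ is an absolute constant.
\item Every feasible $n\times n$ matrix with entries in $[-M,M]$ is the margin matrix of a profile with $O(M\sqrt{n\log n}+n\log^2n)$ voters.
\end{enumerate}
\end{theorem}

\noindent
Part 1 is the argument of \cite{Alo02}.
The additive term in Part 2 is also needed up to logarithmic factors, by Part 1 of Theorem~\ref{thm:main}.

\section{Proofs of Realization Thresholds}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:robust}, assuming Theorem~\ref{thm:sets}.
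We prove Theorem~\ref{thm:exact} in Section~\ref{sec:exact}, and Theorem~\ref{thm:sets} in Sections~\ref{sec:tools} and~\ref{sec:sets}.

\subsection{Information-Theoretic Impossibility of Realization}

\begin{proof}[Proof of Parts 1 and 3 of Theorem~\ref{thm:main}]
Let $q=2$ for tournaments and $q=3$ for oriented graphs, so that there are $q^{\binom n2}$ targets.
Put $k=\lfloor\frac{n-1}{2\log_qn}\rfloor-1$, which we may assume is nonnegative.
The number of profiles with at most $k$ voters is
\[
\sum_{j=0}^k(n!)^j\leq n^{nk}\leq n^{-n}q^{\binom n2},
\]
and each profile realizes only one target.
\end{proof}

\subsection{Choice of Coins}

\begin{proof}[Proof of Parts 2 and 4 of Theorem~\ref{thm:main}]
For Part 2, apply Theorem~\ref{thm:sets} with one fair coin, $q=2$, and $A_{i,j}=\{T_{i,j}\}$.

For Part 4 we need a sum of coins that is equally likely to be positive, zero, or negative.
Take four fair coins and two coins that equal $+1$ with probabilities $p$ and $1-p$, where $p=(3+\sqrt3)/6$.
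Then $p(1-p)=1/6$, so the last two coins sum to $2,0,-2$ with probabilities $\frac16,\frac23,\frac16$.
Hence $Z$ is symmetric and
\[
\PP[Z=0]=\frac23\cdot\frac6{16}+2\cdot\frac16\cdot\frac4{16}=\frac13.
\]
Apply Theorem~\ref{thm:sets} with $t=6$, $q=3$, and $A_{i,j}=\{z\in\ZZ:\sgn(z)=G_{i,j}\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
Given $\varepsilon>0$, take enough fair coins that $\PP[Z\geq M]\geq2^{-1-\varepsilon}$.
Apply Theorem~\ref{thm:sets} with $q=2^{1+\varepsilon}$ and $A_{i,j}=\{z:T_{i,j}z\geq M\}$.
This uses $(1+\varepsilon+o(1))\frac n{2\log_2n}$ voters, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Proof of Bounds for Exact Margins}\label{sec:exact}

\subsection{Preliminaries}

\begin{definition}[Cost]
For a skew-symmetric integer matrix $W$, let $\cost(W)$ be the least $k\geq0$ such that $2W$ is the margin matrix of a profile with $2k$ voters.
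\end{definition}

\begin{proposition}\label{prop:cost}
The following hold:
\begin{enumerate}
\item Cost is subadditive, and does not increase when candidates are deleted.
\item If $W$ is block diagonal with blocks $W_1,\dots,W_m$, then $\cost(W)\leq\max_a\cost(W_a)$.
\item If $A$ and $B$ are disjoint sets, then $\cost(\one_A\wedge\one_B)\leq1$.
\item If $z$ is an integer vector with $\|z\|_\infty\leq D$, if $h$ has entries in $\{0,\pm1\}$, and if their supports are disjoint, then $\cost(z\wedge h)\leq4D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Part 1, concatenate profiles or restrict them.

For Part 2, let $k$ be the maximum, and pad the profile of each block to $2k$ voters with pairs of opposite rankings.
Form the $v$th voter by writing the $v$th voters of the blocks one after another, in the order $1,\dots,m$ if $v\leq k$ and in the order $m,\dots,1$ otherwise.
Comparisons between different blocks cancel.

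For Part 3, let $C$ be the set of remaining candidates, and fix an order on each of $A,B,C$.
Use the voters $(A,B,C)$ and $(\overline C,\overline A,\overline B)$, where a bar reverses the order within a set.

For Part 4, write $z=\sum_{1\leq u\leq D}(\one_{\{z\geq u\}}-\one_{\{z\leq-u\}})$ and $h=\one_{\{h=1\}}-\one_{\{h=-1\}}$.
Expanding $z\wedge h$ gives at most $4D$ matrices of the form in Part 3, since $-\one_A\wedge\one_B=\one_B\wedge\one_A$.
\end{proof}

\begin{proposition}[Sparse matrices]\label{prop:sparse}
If $W$ has entries in $[-D,D]$ and is nonzero on at most $F$ unordered pairs, then $\cost(W)\leq6D\sqrt F$.
\end{proposition}

\begin{proof}
Splitting $W$ by the level sets of its absolute value reduces us to $D=1$, so $W$ is an oriented graph with at most $F$ arcs.
At most $2\sqrt F$ vertices have degree greater than $\sqrt F$.
Remove the arcs at these vertices one vertex at a time.
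Each vertex contributes an out-star and an in-star, of total cost at most $2$.
The remaining graph has maximum degree at most $\sqrt F$, so greedy edge coloring splits it into at most $2\sqrt F$ matchings.
Each matching has cost at most $1$ by Parts 2 and 3 of Proposition~\ref{prop:cost}.
\end{proof}

\subsection{Impossibility of Large Margins with Few Voters}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:exact}]
By \cite{FdlV83}, there is an absolute constant $C$ such that for every $n$ some tournament $T$ satisfies $\sum_{i<j}T_{i,j}\pi(i,j)\leq Cn^{3/2}$ for all rankings $\pi$.
If $MT$ is the margin matrix of $k$ voters, then summing this inequality over the voters gives $M\binom n2\leq kCn^{3/2}$.
\end{proof}

\subsection{Repairing Margins by Panel Scores}

We first treat margins between two disjoint sets $X$ and $Y$, each of size $g\leq n$, where $g$ is a power of two.
Say that $W$ is an \emph{$(X,Y)$-matrix} if it is a skew-symmetric integer matrix that vanishes outside $X\times Y$ and $Y\times X$.
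Put $\lambda=2\log(8n^2)$.

The Ranking By Wins algorithm of \cite{KSY24} would sort $X$ by the scores $\sum_{y}W_{x,y}$.
We instead score against many signed subsets of $Y$, chosen so that the scores together determine $W$.

\begin{definition}[Panel scores]
Let $b$ be a power of two dividing $g$.
Split $Y$ into \emph{panels} of size $b$, and draw independent fair signs $(\varepsilon_y)_{y\in Y}$.
For each panel, and each row $R$ of a $b\times b$ Hadamard matrix with columns indexed by that panel, form the vector equal to $\varepsilon_yR_y$ on the panel and to zero elsewhere.
Call the resulting vectors $h_1,\dots,h_g$.
The \emph{scores} of $x\in X$ are
\[
s_a(x)=\sum_{y\in Y}h_a(y)W_{x,y},\qquad a\in[g].
\]
\end{definition}

\begin{lemma}\label{lem:step}
Let $W$ be an $(X,Y)$-matrix with entries in $[-M,M]$, and let $b$ be a power of two dividing $g$.
Then there is an $(X,Y)$-matrix $W'$ with entries bounded by $\sqrt{b\lambda}$ in absolute value such that
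\[
\cost(W-W')\leq4g\big(M\sqrt{\lambda/b}+1\big).
\]
If $b=1$, we may take $W'=0$.
\end{lemma}

\begin{proof}
Orthogonality gives $\sum_ah_a(y)h_a(y')=b\,\one\{y=y'\}$, so
\begin{equation}\label{eq:invert}
W_{x,y}=\sum_{a=1}^g\frac{s_a(x)}b\,h_a(y)\qquad\text{for }x\in X,\ y\in Y.
\end{equation}
Each score is a sum of $b$ independent centered terms bounded by $M$.
By Hoeffding's inequality, $|s_a(x)|>M\sqrt{b\lambda}$ has probability at most $2e^{-\lambda/2}=1/(4n^2)$.
We may therefore fix the signs so that $|s_a(x)|\leq M\sqrt{b\lambda}$ for all $a$ and $x$.

Round each $s_a(x)/b$ independently to one of the two nearest integers $z_a(x)$, so that $\EE z_a(x)=s_a(x)/b$, and set $z_a=0$ outside $X$.
Define $W'=W-\sum_az_a\wedge h_a$.
Part 4 of Proposition~\ref{prop:cost} gives the stated bound on $\cost(W-W')$.
(The voters used there cut the ranking of $X$ by rounded score at each integer level.)
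By \eqref{eq:invert},
\[
W'_{x,y}=\sum_a\Big(\frac{s_a(x)}b-z_a(x)\Big)h_a(y).
\]
Only $b$ of these terms have $h_a(y)\neq0$, and they are independent, centered, and bounded by $1$.
By Hoeffding's inequality again, with probability at least $3/4$ we have $|W'_{x,y}|\leq\sqrt{b\lambda}$ for all $x,y$.
If $b=1$, the numbers being rounded are already integers, so $W'=0$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:exact}]
After subtracting one voter if the entries are odd, it suffices to show that a skew-symmetric integer matrix $W$ with entries in $[-M,M]$ has cost $O(M\sqrt{n\log n}+n\log^2n)$.
By adding candidates, we may assume that $n$ is a power of two.

Given an $(X,Y)$-matrix with entries in $[-M,M]$, apply Lemma~\ref{lem:step} with $b=g,g/2,\dots,1$ in turn, each time to the remainder from the previous step.
The first step costs at most $4M\sqrt{g\lambda}+4g$.
A later step with panel size $b$ starts from entries bounded by $\sqrt{2b\lambda}$, so it costs at most $4g(\sqrt2\lambda+1)\leq8g\lambda$.
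The last step leaves no remainder.
The total cost is thus at most
\begin{equation}\label{eq:bip}
4M\sqrt{g\lambda}+8g\lambda(1+\log_2g).
\end{equation}

Now bisect the candidates repeatedly.
This writes $W$ as a sum over $g=n/2,n/4,\dots,1$ of block diagonal matrices, each of whose blocks is an $(X,Y)$-matrix with $|X|=|Y|=g$.
By Part 2 of Proposition~\ref{prop:cost}, each summand has cost at most \eqref{eq:bip}.
Summing over $g$ gives $O(M\sqrt{n\lambda}+n\lambda\log n)$.
\end{proof}

\section{Tools for Analysis of Dictionary Construction}\label{sec:tools}

We use two published inequalities.
The first will control the margins inside groups.

\begin{theorem}[Read-$k$ families \cite{GLSS15}]\label{thm:readk}
Let $\Sigma$ be a sum of at most $K$ random signs, each a function of some members of a family of independent random variables.
Suppose that each member of the family is used by at most $k$ of the signs.
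Then $\PP[|\Sigma-\EE\Sigma|\geq z]\leq2\exp(-z^2/(2kK))$ for all $z\geq0$.
\end{theorem}

\begin{theorem}[Shearer's inequality \cite{CGFS86}]\label{thm:shearer}
Let $\nu$ be a distribution on $\{\pm1\}^w$, and write $\nu_S$ for its marginal on $S\subseteq[w]$.
If every coordinate lies in exactly $k$ of the sets $S_1,\dots,S_m$, then $\sum_jH(\nu_{S_j})\geq kH(\nu)$.
\end{theorem}

If $\mu=\mu_1\otimes\dots\otimes\mu_w$ is a product distribution whose support contains that of $\nu$, then $\KL(\nu_S,\mu_S)=-H(\nu_S)+\sum_{s\in S}\EE_\nu\log(1/\mu_s)$.
In the setting of Theorem~\ref{thm:shearer}, we therefore also have
\begin{equation}\label{eq:shearer}
\sum_j\KL(\nu_{S_j},\mu_{S_j})\leq k\,\KL(\nu,\mu).
\end{equation}

The next lemma describes the search that one candidate performs for one block.
Different coins may need to carry different amounts of information, so we rotate them at random to share the load equally.

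\begin{lemma}[Covering]\label{lem:cover}
Let $\xi_s$, for $s\in\ZZ/w\ZZ$, be independent coins with laws $\mu_s$.
Let $A_1,\dots,A_\ell\subseteq\ZZ$ satisfy $\PP[\sum_s\xi_s\in A_y]\geq1/q$ for each $y$.
Draw independent uniform \emph{shifts} $\sigma_1,\dots,\sigma_\ell\in\ZZ/w\ZZ$.
Given these, draw for each $s$ a list of $N$ \emph{words} in $\{\pm1\}^\ell$, where all entries of all words are independent and the $y$th entry of a word in list $s$ has law $\mu_{s+\sigma_y}$.

Suppose that $\Delta>0$ and $N\geq q^{\ell/w}e^{2\Delta}$.
Then, except with probability at most
\[
2^{w+1}\big(e^{-c_0\Delta^2/\ell}+e^{-\Delta}\big),
\]
one can choose a word $u^s$ from each list so that $\sum_su^s_y\in A_y$ for all $y\in[\ell]$.
Here $c_0>0$ depends only on the coins.
\end{lemma}

\begin{proof}
Given $\sigma=(\sigma_y)$, let $P_\sigma$ be the law of a tuple $u=(u^s)_s$ with one word from each list.
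Let $E_y$ be the event $\sum_su^s_y\in A_y$, and let $E=\bigcap_yE_y$.
The numbers $a_y=P_\sigma(E_y)\geq1/q$ do not depend on $\sigma$, and $P_\sigma(E)=a:=\prod_ya_y$.
Let $Q_\sigma=P_\sigma(\,\cdot\mid E)$.
For nonempty $S\subseteq\ZZ/w\ZZ$, write $u^S=(u^s)_{s\in S}$ and put
\[
\rho_S(u)=\frac{P_\sigma(E\mid u^S)}a=\prod_{y=1}^\ell\frac{P_\sigma(E_y\mid u^S_y)}{a_y},
\qquad
\Lambda_S=q^{|S|\ell/w}e^\Delta.
\]

We first show that $\rho_S\leq\Lambda_S$ for most tuples in $E$.
Draw $\sigma$ uniformly and then $u\sim Q_\sigma$.
The logarithms of the $\ell$ factors of $\rho_S$ are independent.
Each is at most $\log(1/p_0)$ in absolute value, where $p_0$ is the least positive probability of an outcome of the $w$ coins.
Let $\mu$ be the joint law of the coins, and let $\nu$ be $\mu$ conditioned on the sum lying in $A_y$.
The logarithm of the $y$th factor has mean
\[
\frac1w\sum_{j\in\ZZ/w\ZZ}\KL(\nu_{S+j},\mu_{S+j})
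\leq\frac{|S|}w\KL(\nu,\mu)=\frac{|S|}w\log\frac1{a_y}\leq\frac{|S|}w\log q,
\]
where we used \eqref{eq:shearer}.
By Hoeffding's inequality, $\rho_S>\Lambda_S$ has probability at most $e^{-c_0\Delta^2/\ell}$.

Let $\Gamma$ be the event that $E$ holds and $\rho_S\leq\Lambda_S$ for all nonempty $S$.
By a union bound and Markov's inequality, we have $Q_\sigma(\Gamma)\geq1/2$ except for a set of $\sigma$ of probability at most $2^{w+1}e^{-c_0\Delta^2/\ell}$.
Fix $\sigma$ outside this set, so that $\beta:=P_\sigma(\Gamma)\geq a/2$.

Let $U$ count those of the $N^w$ choices of one word per list that lie in $\Gamma$, so $\EE U=N^w\beta$.
Two choices that take different positions in every list are independent.
Suppose instead that they take the same position in exactly the lists of a nonempty set $S$.
Given that the first choice is some $u\in\Gamma$, the second lies in $E$ with probability $a\rho_S(u)\leq a\Lambda_S$.
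There are at most $N^{2w-|S|}$ such ordered pairs of choices.
Chebyshev's inequality now gives
\[
\PP[U=0]\leq\frac{\operatorname{Var}U}{(\EE U)^2}
\leq\sum_{S\neq\varnothing}\frac{N^{2w-|S|}\,\beta\,a\Lambda_S}{N^{2w}\beta^2}
\leq2\sum_{S\neq\varnothing}e^{\Delta-2\Delta|S|}\leq2^{w+1}e^{-\Delta}.\qedhere
\]
\end{proof}

\section{Proof of Realization of Margins in Prescribed Sets}\label{sec:sets}

We now prove Theorem~\ref{thm:sets}.
Implicit constants in this section depend only on $q$ and the coins.
By Theorem~\ref{thm:exact}, we may assume that $n$ is large.

\subsection{Parameters and Schedule}

Let $w$ be whichever of $t$ and $t+1$ is even, and set
\[
L=\log n,\qquad\Delta=L^{2/3},\qquad\ell=\Big\lfloor\frac{w(L-3\Delta)}{\log q}\Big\rfloor,
\]
\[
m=2\lceil L^5\rceil+1,\qquad d=\lceil L^4\rceil,\qquad r=\Big\lceil\frac n{md\ell}\Big\rceil.
\]
Then $r=\Theta(n/L^{10})$ and $n':=mdr\ell=n+O(L^{10})$.
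Add $n'-n$ candidates, with $A_{i,j}=\ZZ$ for every pair involving one of them.
They are deleted at the end.

Split the candidates into $m$ equal \emph{groups} $V_a$, for $a\in\ZZ/m\ZZ$.
Split each group into $d$ \emph{cells} $V_{a,1},\dots,V_{a,d}$ of size $r\ell$.
If $t$ is even, let $\sP_0$ be the empty profile.
If $t$ is odd, let $\sP_0$ consist of one voter who lists the groups one after another.
In both cases, the margin under $\sP_0$ between candidates of different groups depends only on their groups.

There is one \emph{round} for each pair $(\delta,c)$ with $1\leq\delta\leq(m-1)/2$ and $c\in[d]$.
In round $(\delta,c)$, the candidates are partitioned into $m$ \emph{segments}.
Segment $a$ consists of an \emph{active set} and a \emph{dictionary},
\[
X=V_a\setminus V_{a,c}\qquad\text{and}\qquad Y=V_{a+\delta,c}.
\]
Since $m$ is odd, any two candidates in different groups can be named in exactly one way as $x\in V_{a,c'}$ and $y\in V_{a+\delta,c}$ with $1\leq\delta\leq(m-1)/2$.
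If $c'\neq c$, they share a segment in exactly one round, namely $(\delta,c)$, with $x$ active and $y$ in the dictionary.
If $c'=c$, they never share a segment, and we call the pair \emph{missed}.

Each round has $wr$ voters, divided into $w$ \emph{classes} of size $r$ indexed by $\ZZ/w\ZZ$.
Half of the classes are \emph{forward} and half are \emph{backward}.
Forward voters list the segments one after another in a fixed order, and backward voters list them in the opposite order.
A round therefore contributes zero to the margin of any two candidates in different segments.
The total number of voters in all rounds is even and equals
\begin{equation}\label{eq:K}
K=\frac{m-1}2\,dwr\leq\frac{wn'}{2\ell}=\big(1+O(L^{-1/3})\big)\frac n{2\log_qn}.
\end{equation}

\subsection{Dictionary Construction}

It remains to say how the voters of a round rank a segment $X\cup Y$.
All random choices below are made independently for each round and segment.

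Let $e\in\{0,\pm1\}$ be the common value of $\mar(\sP_0)$ on $X\times Y$.
We use the coins $\xi_1,\dots,\xi_t$, together with the constant coin $-e$ if $t$ is odd.
In both cases this gives $w$ coins, whose laws we call $\mu_s$ and whose sum is $Z-e$.

\begin{definition}[Dictionary construction]
Split $Y$ into \emph{blocks} $B_1,\dots,B_r$ of size $\ell$, and proceed as follows.
\begin{enumerate}
\item \emph{Words.} Draw independent uniform shifts $\sigma_y\in\ZZ/w\ZZ$ for $y\in Y$.
Given these, draw independent signs $u^v_y$ for all voters $v$ of the round and all $y\in Y$, where $u^v_y$ has law $\mu_{s+\sigma_y}$ if $v$ is in class $s$.

\item \emph{Assignment.} Each $x\in X$ separately considers $b=1,\dots,r$ in turn.
At step $b$ it looks, among the voters it has not yet used, for one voter $v_s$ from each class $s$ such that
\begin{equation}\label{eq:hit}
e+\sum_su^{v_s}_y\in A_{x,y}\qquad\text{for all }y\in B_b.
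\end{equation}
If such tuples exist, it uses the lexicographically first one.
Otherwise it uses the first unused voter of each class, and we say that $(x,y)$ \emph{fails} for every $y\in B_b$.
Write $\phi_x(v)=b$ for the $w$ voters used at this step.

\item \emph{Rankings.} Draw independent uniform labels $\theta_1,\dots,\theta_r\in[0,1]$.
For a voter $v$, the \emph{stretch} of block $b$ consists of the following three sets, in this order:
\[
\{y\in B_b:u^v_y=-1\},\qquad\{x\in X:\phi_x(v)=b\},\qquad\{y\in B_b:u^v_y=+1\}.
\]
Forward voters list the stretches by increasing $\theta_b$, and backward voters by decreasing $\theta_b$.
Within each of the three sets, $v$ follows a uniformly random order of the segment, drawn independently for each voter.
\end{enumerate}
\end{definition}

\noindent
Note that $\phi_x$ restricts to a bijection from each class to $[r]$.
Let $\sP_1$ be the profile consisting of $\sP_0$ and the voters of all rounds.

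\subsection{Margins Achieved by Dictionary Construction}

\begin{proposition}[Different groups]\label{prop:between}
Let $x,y$ be candidates in different groups.
Then $|\mar(\sP_1)_{x,y}|\leq w+1$, and $\mar(\sP_1)_{x,y}\in A_{x,y}$ unless the pair is missed or fails.
With probability at least $3/4$, at most $5(n')^2/L^4$ pairs are missed or fail.
\end{proposition}

\begin{proof}
A missed pair receives a margin only from $\sP_0$.
For any other pair, we may assume by symmetry that $x$ is active and $y\in B_b$ in the one round in which they share a segment.
For each $b'\neq b$, exactly one voter of each class has $\phi_x(v)=b'$.
Half of these voters put stretch $b'$ before stretch $b$ and half put it after, so their contributions cancel.
A voter with $\phi_x(v)=b$ contributes $u^v_y$.
Thus $\mar(\sP_1)_{x,y}$ is the left side of \eqref{eq:hit}, which proves the first two claims.

Fix a round, a segment, and $x\in X$.
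At step $b$, each class has $N=r-b+1$ unused voters.
Which voters these are depends only on the shifts and signs of earlier blocks, and these are independent of the shifts and signs of $B_b$.
If $N\geq r/L^4$, then
\[
N=\Omega(n/L^{14})\qquad\text{and so}\qquad N\geq ne^{-\Delta}\geq q^{\ell/w}e^{2\Delta}.
\]
Lemma~\ref{lem:cover}, applied to the sets $A_{x,y}-e$ for $y\in B_b$, shows that the step fails with probability at most $\exp(-\Omega(L^{1/3}))\leq L^{-4}$.
Fewer than $r/L^4$ steps have $N<r/L^4$.
Hence the expected fraction of failed steps is at most $2/L^4$, and the expected number of failed pairs is at most $(n')^2/L^4$.
By Markov's inequality, at most $4(n')^2/L^4$ pairs fail with probability at least $3/4$.
Finally, at most $(n')^2/d\leq(n')^2/L^4$ pairs are missed.
\end{proof}

\begin{proposition}[Same group]\label{prop:within}
With probability $1-o(1)$, we have $|\mar(\sP_1)_{i,j}|=O(\sqrt n)$ for all $i,j$ in the same group.
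\end{proposition}

\begin{proof}
Fix distinct $i,j$ in the same group.
A round contributes zero if they are in different segments.
It also contributes zero if they are in different blocks of a dictionary, since forward and backward voters order the blocks oppositely.
Therefore
\[
\mar(\sP_1)_{i,j}=\mar(\sP_0)_{i,j}+\Sigma_1+\Sigma_2,
\]
where $\Sigma_1$ sums $\pi_v(i,j)$ over the voters of the rounds in which $i$ and $j$ are both active, and $\Sigma_2$ sums it over the voters of the rounds in which they lie in the same block.
Each sum has at most $K$ terms.

For $\Sigma_1$, condition on all shifts and signs, which determines all the assignments.
If $\phi_i(v)\neq\phi_j(v)$, then $\pi_v(i,j)$ is a fair sign determined by the labels of these two blocks.
Otherwise it is a fair sign determined by the random order belonging to $v$.
A label $\theta_b$ is used by at most $2w$ terms, since each of $\phi_i$ and $\phi_j$ takes the value $b$ exactly $w$ times in that round.
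So $\Sigma_1$ is centered, and Theorem~\ref{thm:readk} applies with $k=2w$.

For $\Sigma_2$, condition on the shifts only.
The term $\pi_v(i,j)$ depends only on $u^v_i$, $u^v_j$, and the random order belonging to $v$, so the terms are independent.
Its mean is $(\EE u^v_j-\EE u^v_i)/2$.
Whatever the shifts are, the sums of $\EE u^v_i$ and of $\EE u^v_j$ over the voters of a round both equal $r\,\EE[Z-e]$.
So $\Sigma_2$ is centered, and Theorem~\ref{thm:readk} applies with $k=1$.

Take $z=\sqrt{12wKL}$, which is $O(\sqrt n)$ by \eqref{eq:K}.
Each of $|\Sigma_1|$ and $|\Sigma_2|$ exceeds $z$ with probability at most $2n^{-3}$.
A union bound over the pairs $i,j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Fix an outcome for which the conclusions of Propositions~\ref{prop:between} and~\ref{prop:within} both hold.
Define a skew-symmetric matrix $M^*$ as follows.
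If $\mar(\sP_1)_{i,j}\in A_{i,j}$, let $M^*_{i,j}$ be this value.
Otherwise, for $i<j$, let $M^*_{i,j}$ be any element of $A_{i,j}$ that $Z$ takes with positive probability.
Such an element has absolute value at most $t$ and has the parity of $t$.
The number of voters in $\sP_1$ also has the parity of $t$, so
\[
W=\tfrac12\big(M^*-\mar(\sP_1)\big)
\]
is an integer matrix.
Write $W=W_{\mathrm{in}}+W_{\mathrm{out}}$, where $W_{\mathrm{in}}$ contains the entries within groups.

The matrix $W_{\mathrm{in}}$ is block diagonal, with blocks of size $g=n'/m=O(n/L^5)$ and entries of size $O(\sqrt n)$.
Apply Part 2 of Theorem~\ref{thm:exact} to twice each block.
The resulting profiles have an even number of voters, because their margins are even.
Part 2 of Proposition~\ref{prop:cost} then gives
\[
\cost(W_{\mathrm{in}})=O\big(\sqrt n\cdot\sqrt{gL}+gL^2\big)=O(n/L^2).
\]
The matrix $W_{\mathrm{out}}$ has entries of size $O(1)$ and is nonzero on $O(n^2/L^4)$ pairs.
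Proposition~\ref{prop:sparse} gives $\cost(W_{\mathrm{out}})=O(n/L^2)$.

Adding an even number $O(n/L^2)$ of voters to $\sP_1$ therefore produces the margin matrix $M^*$, whose $(i,j)$ entry lies in $A_{i,j}$ for all $i\neq j$.
By \eqref{eq:K}, the total number of voters is at most
\[
K+1+O(n/L^2)\leq\big(1+O(L^{-1/3})\big)\frac n{2\log_qn}.
\]
Deleting the $n'-n$ added candidates leaves the other margins unchanged, which completes the proof.
\end{proof}

\end{document}
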